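\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Configurations and minimal genus in elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By cutting and pasting small configurations of embedded surfaces, we solve the minimal genus problem for classes of nonnegative square in minimal elliptic surfaces with positive Euler characteristic and $b_2^+ > 1$: the adjunction inequality is sharp for every such class of infinite order. A related construction gives an embedded sphere in $E(n)$ with self-intersection number $4-45n$, which improves on the examples of Stipsicz and Szab\'o for all $n \ge 6$.
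\end{abstract}

\maketitle

\section{Introduction}

Any class $A \in H_2(X)$ in a closed, oriented, smooth four-manifold is represented by a connected, oriented, smoothly embedded surface. When $X$ is a complex surface, some classes have efficient representatives obtained by smoothing the intersections in a union of complex curves. Most classes do not arise this way, even when $X$ is elliptic, which leads to

\begin{question}\label{motivating}
If $X$ is an elliptic surface and $A \cdot A \ge 0$, what is the smallest genus $g(A)$ of a surface representing $A$?
\end{question}

Gauge theory gives a lower bound. If $X$ is a K\"ahler surface with canonical class $K$ and $b_2^+ > 1$, and $A$ is a class of infinite order with $A \cdot A \ge 0$, then the adjunction inequality \cite{KM, MST} says that
\begin{equation}\label{adjunction}
2g(A) - 2 \ge A \cdot A + |K \cdot A|.
\end{equation}
The remaining difficulty is to construct surfaces that attain it.

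For the K3 surface, equality always holds in \eqref{adjunction} (see Lawson's survey \cite{Lawson}), because a diffeomorphism moves any primitive class into a neighborhood of a section and a fiber. Hamilton \cite{Hamilton} adapted this argument to the other simply connected minimal elliptic surfaces with $b_2^+ > 1$, but the classes he treats are all orthogonal to $K$. The rational elliptic surface, where $b_2^+ = 1$ and the bound takes a different form, is covered by work of B.-H.~Li and T.-J.~Li \cite{LiLi}.

Two things go wrong for a general class when $K \neq 0$. First, diffeomorphisms preserve $K$ up to sign, so they preserve both $|K \cdot A|$ and the divisibility of $A$ modulo the line through $K$. One is therefore forced to use many parallel copies of a multisection. Second, the natural multisections have negative square, so these copies intersect negatively, and smoothing the intersections gives too large a genus. A small example is the class $2S + 3F$ in $E(3)$, where $S$ is a section and $F$ is a fiber. It has square zero, and \eqref{adjunction} allows genus two, but it meets $S$ negatively and so contains no irreducible curve.

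Our approach loosely resembles that of Ballinger \cite{Ballinger}. He starts from an explicit configuration of spheres, modifies it by smoothing chosen intersections and tubing others away, and passes to the complement to obtain small four-manifolds with lens space boundary. Here the complement of a fiber in a rational surface supplies the pieces of a configuration of just two surfaces, and a local modification of this configuration reaches every class that we need. We obtain a complete answer to Question~\ref{motivating} in the following range:

\begin{theorem}\label{main}
Let $X$ be a minimal elliptic surface with positive Euler characteristic and $b_2^+(X) > 1$. Every class $A \in H_2(X)$ of infinite order with $A \cdot A \ge 0$ satisfies
$$g(A) = 1 + \frac{A \cdot A + |K \cdot A|}{2}.$$
\end{theorem}

The base curve and the multiple fibers are arbitrary, so this includes every $E(n)_{p,q}$ with $n \ge 2$. Theorem~\ref{blowups} below extends the formula to many classes in the blow-ups of $X$. We do not treat elliptic surfaces with $b_2^+ = 1$, such as the Dolgachev surfaces.

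For classes of negative square, the minimal genus problem remains open, and it is not even known whether the squares of embedded spheres in $E(n)$ are bounded below for $n \ge 2$. Finashin and Mikhalkin \cite{FinMik} found a sphere of square $-86$ in the K3 surface $E(2)$, and Stipsicz and Szab\'o \cite{SS} found one in $E(n)$ with square between $-44.2n$ and $-44.2n + 4$. Applying a tubing operation from \cite{Ballinger} to rings of spheres improves the rate of growth:

\begin{theorem}\label{sphere}
For every $n \ge 2$, there is a smoothly embedded sphere of self-intersection $4 - 45n$ in $E(n)$.
\end{theorem}

This is more negative than the examples of \cite{SS} whenever $n \ge 6$. For the K3 surface it recovers $-86$ without improving it.

\section{The basic configuration}

All surfaces below are smoothly embedded and oriented. For a closed surface $\Sigma$ in a four-manifold, write
$$\delta(\Sigma) = -\chi(\Sigma) - \Sigma \cdot \Sigma.$$
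If two surfaces meet transversally and positively, then smoothing all of their intersections adds their values of $\delta$, since each intersection contributes $2$ both to $-\chi$ and to the self-intersection.

Fix $X$ as in Theorem~\ref{main}, with Euler characteristic $12n$, base of genus $\gamma$, regular fiber $F$, and multiple fibers of multiplicities $p_1,\dots,p_l$. Since $b_2^+(X) = 2(n + \gamma) - 1$, the hypotheses say that $n \ge 1$ and $n + \gamma \ge 2$. Identifying classes with their Poincar\'e duals, the canonical bundle formula gives
$$K = \kappa F, \qquad \kappa = 2\gamma - 2 + n + \sum_j (1 - 1/p_j) \ge 0$$
in rational homology.

Let $W$ be the complement of an open tubular neighborhood of a regular fiber in $E(1) = \C P^2 \#^9 \overline{\C P^2}$. It is simply connected, and its boundary is a three-torus. Let $Y$ be an oriented Seifert fibered three-manifold with exceptional fibers of orders $p_1,\dots,p_l$, over an oriented surface of genus $\gamma$ with $n$ boundary components. The base orbifold of $Y$ has Euler characteristic $-\kappa$. We use two standard facts.

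\begin{enumerate}
\item The diffeomorphism type of $X$, together with its fiber class, is determined by $n$, $\gamma$, and the $p_j$, and does not depend on the choices made in performing the logarithmic transformations \cite[Section 8.3]{GS}. Hence $X$ is obtained from $S^1 \times Y$ by gluing a copy of $W$ to each boundary component by a linear map, and $F = S^1 \times h$ for a regular Seifert fiber $h$.
\item Every orientation-preserving diffeomorphism of $\partial W$ extends over $W$. This is a theorem of Matumoto \cite{Matumoto}; see also \cite[Section 8.3]{GS}.
\end{enumerate}

Let $V \subset H_2(X)$ be the subgroup of classes $S^1 \times \lambda$ with $\lambda \in H_1(Y)$. Any finite collection of classes in $H_1(Y)$ can be represented by disjoint knots, so every element of $V$ is represented by a torus and the intersection form vanishes on $V$. In particular, $K \cdot V = 0$. Choose $\lambda_0 \in H_1(Y)$ so that, modulo torsion, $\lambda_0$ is primitive and $[h]$ is a positive multiple of it, and put $f = S^1 \times \lambda_0 \in V$.

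\begin{lemma}\label{torsion}
$V$ contains the torsion subgroup of $H_2(X)$.
\end{lemma}
\begin{proof}
A torsion class is dual to the first Chern class of a flat line bundle. Since $W$ is simply connected, $\pi_1(F)$ maps trivially to $\pi_1(X)$, which is therefore the orbifold fundamental group of the base of $X$. The flat bundle is thus pulled back from an orbifold line bundle on the base, so its Chern class is dual to an integral combination of $F$ and the reduced multiple fibers. Each of these is the product of $S^1$ with a Seifert fiber of $Y$.
\end{proof}

The configuration we need consists of a surface coming from $Y$ together with tori in classes from $V$. Surfaces of these two types are also the ones used in the study of minimal genus in $S^1 \times M^3$ and in circle bundles \cite{Kronheimer, FV}. What matters here is that closing up the first surface inside the copies of $W$ makes its square negative.

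\begin{theorem}\label{configuration}
For each integer $m \ge 0$, there are classes $\beta \in H_2(X)$ and $t_0 \in V$ with
$$\beta \cdot f = m, \qquad \beta \cdot t_0 = 1, \qquad \beta \cdot \beta \in \{-1,-2\},$$
and with the following property. Given $t_1,\dots,t_s \in V$ with all $\beta \cdot t_i \ge 0$, there are disjoint tori $T_1,\dots,T_s$ representing these classes and a connected surface $B$ representing $\beta$ such that each $T_i$ meets $B$ transversally and positively, and $\delta(B) = K \cdot \beta$. If $\beta \cdot \beta = -1$, then $B$ has positive genus.
\end{theorem}
\begin{proof}
We first find a connected, properly embedded surface $\Phi \subset Y$ with nonempty boundary, whose dual class $\phi : H_1(Y) \to \Z$ is surjective and satisfies
$$\phi(\lambda_0) = m, \qquad -\chi(\Phi) = \kappa \, \phi(h).$$
Since $n \ge 2$ or $\gamma \ge 1$, the base of $Y$ contains a nonseparating properly embedded arc missing the cone points. Its preimage is an annulus, whose dual class $\phi_0$ is surjective and vanishes on $h$, hence on $\lambda_0$. If $m = 0$, take $\Phi$ to be this annulus.

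If $m > 0$, choose any $\phi$ with $\phi(\lambda_0) = m$, and add a multiple of $\phi_0$ so that $\phi$ takes the value $1$. Represent $\phi$ by a closed one-form, and average this form over the circle action defining the Seifert fibration. The result takes a nonzero constant value on the generator of the action, so it integrates to a fibration $Y \to \R/\Z$ whose fibers are transverse to the Seifert fibers. Let $\Phi$ be one of them. It is connected because $\phi$ is surjective, and it is an orbifold cover of the base of degree $\phi(h)$, which gives its Euler characteristic. It meets each boundary torus in parallel, coherently oriented, essential circles.

Next we close up $\{1\} \times \Phi \subset S^1 \times Y$. After an isotopy, it meets the boundary of a given copy of $W$ in some number $c$ of parallel linear circles. In $E(1)$, consider two of the nine exceptional spheres, together with the proper transforms of any number of generic lines through a third blown-up point. These spheres are pairwise disjoint. The exceptional spheres have square $-1$ and meet the fiber once, while the lines have square $0$ and meet it twice positively. Their intersections with $W$ are thus two disks and a collection of annuli, whose boundaries we may take to be parallel linear circles in $\partial W$. With respect to the framing of these circles by a constant vector field on $\partial W$, the disks have relative normal Euler number $-1$ and the annuli have relative normal Euler number $0$.

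The group $SL_3(\Z)$ acts transitively on primitive vectors and preserves constant framings. By Matumoto's theorem, we can therefore move these disks and annuli so that their boundaries are parallel to $\partial \Phi$, and then translate the boundary circles to any position. Cap off the $c$ circles using one disk if $c$ is odd, two disks if $c$ is even and positive, and annuli for the rest. This is compatible with orientations, since annuli are needed only when $m > 0$, and then the circles are coherently oriented.

Doing this in every copy of $W$ produces a closed connected surface $B_0$. Let $d \ge 1$ be the total number of disks used. The vector field along the $S^1$ factor is normal to $\Phi$ and constant on the boundary, so $B_0 \cdot B_0 = -d$, while $\chi(B_0) = \chi(\Phi) + d$. Orient $B_0$ so that $B_0 \cdot (S^1 \times \lambda) = \phi(\lambda)$. Then
$$\delta(B_0) = -\chi(\Phi) = \kappa \, \phi(h) = K \cdot B_0.$$

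Since $\Phi$ is connected and $\phi \ne 0$, the complement $Y - \Phi$ is connected, and some loop $\mu$ meets $\Phi$ exactly once, positively. Put $t_0 = [S^1 \times \mu]$. If $\phi(\lambda) = k \ge 0$, then the exact sequence
$$H_1(Y - \Phi) \longrightarrow H_1(Y) \stackrel{\phi}{\longrightarrow} H_0(\Phi) = \Z$$
shows that $\lambda - k[\mu]$ is represented by a loop in $Y - \Phi$. Concatenating this loop with $k$ copies of $\mu$ and perturbing, we represent $\lambda$ by a knot meeting $\Phi$ in exactly $k$ points, all positive.

Finally, let $u = \lfloor (d-1)/2 \rfloor$ and $\beta = [B_0] + u t_0$, so that $\beta \cdot \beta = 2u - d$ is $-1$ or $-2$. By the previous paragraph and general position in $Y$, the classes $t_1,\dots,t_s$ and $u$ copies of $t_0$ are represented by disjoint tori meeting $B_0$ transversally and positively. Smoothing the intersections of $B_0$ with the last $u$ tori gives $B$, and $\delta(B) = \delta(B_0) = K \cdot \beta$. If $\beta \cdot \beta = -1$, then $-\chi(B) = K \cdot \beta - 1 \ge -1$, so $B$ is not a sphere.
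\end{proof}

\section{Configurations of two surfaces: classes of nonnegative square}

Suppose that $B \cdot B = -N < 0$ and that a surface $T$ meets $B$ in $k$ positive points. Repeatedly smoothing $T$ with copies of $B$ reaches the class $[T] + r[B]$ only as long as the intersection number with $B$ stays positive, which is roughly the range $Nr \le k$. When $T \cdot T = 0$, however, this class has nonnegative square in the range $0 \le Nr \le 2k$, which is twice as long.

The model for reaching the rest is a sphere $B$ of square $-2$, whose neighborhood is the complement of the diagonal sphere in $S^2 \times S^2$. One ruling of $S^2 \times S^2$ cuts out the normal disks of $B$. The other cuts out a second family of disjoint disks, each of which differs in homology from a normal disk by a copy of $B$. The next proposition constructs such a second family in the other cases we need.

\begin{prop}\label{local}
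Let $B$ and $T$ be closed connected surfaces in an oriented four-manifold, meeting transversally in $k$ points, all positive. Suppose that $B \cdot B = -N$, where either $N = 2$, or $N = 1$ and $B$ has positive genus. If $0 \le Nr \le 2k$, then $[T] + r[B]$ is represented by a connected surface $\Sigma$ that agrees with $T$ outside an arbitrarily small neighborhood of $B$ and satisfies
$$\delta(\Sigma) = \delta(T) + r\,\delta(B).$$
\end{prop}
\begin{proof}
Identify a neighborhood $\nu$ of $B$ with the disk bundle of a complex line bundle, in such a way that $T \cap \nu$ consists of $k$ fibers. Let $D$ be the fiber over a point $x$, and put $c = 2/N$. We first construct a connected surface $R \subset \nu$ that agrees with $D$ near $\partial \nu$, projects to $B$ as an orientation-preserving $c$-fold covering away from a small disk around $x$, and satisfies
$$[R] = [D] + c[B], \qquad \chi(R) = c\,\chi(B) - 1.$$
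If $N = 2$, take $R$ to be the smoothing of $B \cup D$.

If $N = 1$, the line bundle has a nowhere vanishing smooth section $\sigma$ over $B - \{x\}$ with a simple pole at $x$, meaning that $\sigma(z) = \epsilon/z$ in a local coordinate and trivialization. Scale $\sigma$ to be small, and bend the end of its graph to agree with $D$ near $\partial \nu$. This gives a surface $P$ that is disjoint from $B$, with $[P] = [D] + [B]$ and $\chi(P) = \chi(B) - 1$. Choose a nonseparating annulus $S^1 \times [0,1] \subset B$ away from $x$. Over this annulus, $B \cup P$ consists of the graphs of $0$ and $\sigma$. Replace them by the graphs of
$$\tfrac{1}{2}\bigl(1 \pm e^{i \pi \rho}\bigr)\sigma,$$
where $\rho$ is a function of the second coordinate that equals $0$ near one end and $1$ near the other. The two sheets remain disjoint but exchange places, as in the circle sum of \cite{circlesum}. The Euler characteristic and homology class do not change, and the resulting surface $R$ is connected because the annulus is nonseparating.

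In both cases, frame $\partial R$ by the boundary of a nearby fiber $D'$. The relative normal Euler number of $R$ is
$$([D] + c[B]) \cdot ([D'] + c[B]) = 2c - Nc^2 = 0.$$
Since $R$ is connected, the framing extends to a nowhere vanishing normal vector field. So $R$ has any number of disjoint parallel copies, each agreeing with a fiber near $\partial \nu$.

Suppose now that $r = cs$ for an integer $s$, so that $2s = Nr$ and $s \le k$. Take $s$ parallel copies of $R$, along with $k - s$ fibers over points away from $x$. Each of these fibers meets the copies of $R$ transversally in a total of $r$ points, all positive. Any two sets of $k$ points in $B$ are related by an isotopy, which lifts to $\nu$, so we may assume that this collection of surfaces agrees with $T$ near $\partial \nu$. Substitute it for $T \cap \nu$ and smooth the $r(k-s)$ double points. The result is a connected surface $\Sigma$ in the class $[T] + r[B]$, with
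\begin{align*}
-\chi(\Sigma) &= -\chi(T) - r\chi(B) + 2s + 2r(k-s), \\
\Sigma \cdot \Sigma &= T \cdot T + 2rk - Nr^2 = T \cdot T + 2r(k-s).
\end{align*}
Subtracting gives $\delta(\Sigma) = \delta(T) + r(-\chi(B) + N)$, as required.

The remaining case is that $N = 1$ and $r$ is odd, so $1 \le r \le 2k-1$. Replace one fiber of $T \cap \nu$ by $P$, and smooth the intersections of $P$ with the other $k-1$ fibers. This gives a connected surface $T'$ in the class $[T] + [B]$ that meets $B$ in $k-1$ positive points. Since $\chi(T') = \chi(T) + \chi(B) - 2k$ and $T' \cdot T' = T \cdot T + 2k - 1$, we have $\delta(T') = \delta(T) + \delta(B)$. Now apply the even case to $T'$ and $r - 1 \le 2(k-1)$, in a thinner neighborhood of $B$.
\end{proof}

For instance, in $E(3)$ we can take $T$ to be a fiber and $B$ to be the torus of square $-1$ in the class $S + F$. With $k = 1$ and $r = 2$, this gives a surface of genus two in the class $2S + 3F$ from the introduction.

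To move an arbitrary class into one of the configurations from Theorem~\ref{configuration}, we need diffeomorphisms of $X$. Let $H$ be the unimodular lattice $H_2(X)/\text{torsion}$. We use the following part of L\"onne's description of their action on $H$, which extends results of Friedman and Morgan \cite{FM}.

\begin{theorem}[L\"onne \cite{Lonne}]\label{diffeos}
For $X$ as in Theorem~\ref{main}, every isometry of $H$ that fixes $K$ and preserves the orientation of maximal positive definite subspaces is induced by an orientation-preserving diffeomorphism of $X$.
\end{theorem}

Call a class \emph{primitive modulo $f$} if its image in $H/\Z f$ is primitive. The next lemma is a standard application of Eichler transvections.

\begin{lemma}\label{orbits}
If $x, y \in H$ are primitive modulo $f$, with $x \cdot f = y \cdot f$ and $x \cdot x = y \cdot y$, then some orientation-preserving diffeomorphism of $X$ acts on $H$ by fixing $f$ and taking $x$ to $y$.
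\end{lemma}
\begin{proof}
By Theorem~\ref{configuration} with $m = 1$, there is a class $b$ with $b \cdot f = 1$. The span of $b$ and $f$ is unimodular, so $H$ splits as its sum with a unimodular orthogonal complement $L$. The lattice $L$ is even, since it is orthogonal to the characteristic class $K$, and it has $b_2^+(X) - 1 \ge 2$ positive directions and signature $-8n$. It therefore contains two orthogonal hyperbolic planes, with standard bases $e_1, e_1'$ and $e_2, e_2'$. By a theorem of Wall \cite{Wall}, the isometries of such a lattice act transitively on the primitive vectors of each square.

For $w \in L$, the formula
$$mb + kf + v \longmapsto mb + \bigl(k - v \cdot w - \tfrac{1}{2} m \, w \cdot w\bigr) f + (v + mw), \qquad v \in L,$$
defines an isometry $\tau_w$ of $H$ fixing $f$. Write $x = mb + kf + v$. An isometry of $L$ moves $v$ into the first hyperbolic plane. Since $x$ is primitive modulo $f$, applying $\tau_{e_2}$ then makes the $L$-component primitive, and another isometry of $L$ brings $x$ to the form $mb + kf + e_1 + je_1'$. Applying $\tau_{k e_1'}$ now gives
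$$mb + e_1 + j'e_1'$$
for some integer $j'$. Here $m = x \cdot f$, and $j'$ is determined by $m$ and $x \cdot x$, so $y$ can be brought to the same form. This gives an isometry that fixes $f$, and hence $K$, and takes $x$ to $y$.

The reflection in the vector $e_2 + e_2'$ of square $2$ fixes both $f$ and the common normal form, and reverses the orientation of maximal positive definite subspaces. Inserting it if necessary, we may apply Theorem~\ref{diffeos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $A$ by $-A$ if necessary, assume that $A \cdot f \ge 0$, so that $K \cdot A \ge 0$. By \eqref{adjunction}, it is enough to represent $A$ by a connected surface with $\delta = K \cdot A$. If $A$ is a multiple of $f$ modulo torsion, then $A \in V$ by Lemma~\ref{torsion}, and a torus will do.

Otherwise, the image of $A$ in $H$ can be written as $rx + af$, where $r \ge 1$, $a \in \Z$, and $x$ is primitive modulo $f$. Take $\beta$ and $t_0$ from Theorem~\ref{configuration} with $m = x \cdot f$, and put $N = -\beta \cdot \beta$. Since $K$ is characteristic and $K \cdot x = K \cdot \beta$, the squares of $x$ and $\beta$ have the same parity. So for some integer $j$, the class $y = \beta + jt_0$ has $y \cdot y = x \cdot x$. It also has $y \cdot f = m$, and it is primitive modulo $f$ because $t_0 \cdot y = 1$ and $t_0 \cdot f = 0$.

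After applying the diffeomorphism from Lemma~\ref{orbits}, we may therefore assume that $A$ equals $ry + af$ up to torsion. By Lemma~\ref{torsion},
$$A = r\beta + t \quad \text{for some } t \in V.$$
With $k = \beta \cdot t$, we have $A \cdot A = r(2k - Nr)$. The hypothesis $A \cdot A \ge 0$ thus says exactly that $Nr \le 2k$, and in particular $k > 0$. Theorem~\ref{configuration} provides a surface $B$ and a torus $T$ in the classes $\beta$ and $t$ to which Proposition~\ref{local} applies. The resulting connected surface represents $A$, and has
\[ \delta = \delta(T) + r\,\delta(B) = r K \cdot \beta = K \cdot A. \qedhere \]
\end{proof}

Proposition~\ref{local} can also be used with the roles of the two surfaces exchanged, since blowing up a point on a torus of square zero makes its square $-1$. This gives surfaces of minimal genus in non-minimal elliptic surfaces.

\begin{theorem}\label{blowups}
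Let $X$ be as in Theorem~\ref{main}, and let $E_1,\dots,E_s$ be the exceptional classes of $X \#^s \overline{\C P^2}$. If $A_0 \in H_2(X)$ is primitive modulo $f$ and $A = A_0 - \sum_i a_i E_i$ has $A \cdot A \ge 0$, then
$$2g(A) - 2 = A \cdot A + |K \cdot A_0| + \sum_i |a_i|.$$
\end{theorem}
\begin{proof}
The sign of each $E_i$ can be changed by a diffeomorphism, so we may assume that $A_0 \cdot f \ge 0$ and that all $a_i \ge 0$. The lower bound is then \eqref{adjunction} for the blow-up, whose canonical class is $K + \sum_i E_i$. For the upper bound, we may ignore the summands with $a_i = 0$.

As in the previous proof, arrange that $A_0 = \beta + jt_0$ up to torsion. Since $2j > A_0 \cdot A_0 \ge \sum_i a_i^2$, the class
$$t = A_0 - \beta - \sum_i \lfloor a_i^2/2 \rfloor \, t_0 \in V$$
has $\beta \cdot t > 0$. Put $q_i = \lceil a_i/2 \rceil$, and use Theorem~\ref{configuration} to find $B$ and disjoint tori $T_1,\dots,T_s,T$ in the classes $q_1t_0,\dots,q_st_0,t$. Blow up one point on each $T_i$, choosing a point off $B$ if $a_i$ is even and a point of $T_i \cap B$ if $a_i$ is odd. The proper transform of $T_i$ is a torus of square $-1$ with $\delta = 1$, and each blow-up on $B$ increases $\delta(B)$ by $1$.

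The proper transforms of $T_i$ and $B$ meet in $k_i = \lfloor a_i/2 \rfloor$ positive points. Apply Proposition~\ref{local} near each of these tori in turn, adding $2k_i$ copies of it to the proper transform of $B$. For either parity of $a_i$, the combined effect of the $i$th blow-up and this modification is to add $\lfloor a_i^2/2 \rfloor t_0 - a_iE_i$ to the homology class and $a_i$ to $\delta$. Smoothing the intersections with $T$ now gives a connected surface in the class $A$ with $\delta = K \cdot A_0 + \sum_i a_i$.
\end{proof}

\section{Configurations of many spheres: spheres with very negative square in $E(n)$}

The spheres in \cite{FinMik} and \cite{SS} come from trees formed by a section and some simply connected singular fibers. A fiber of type $I_k$ is instead a ring of $k$ spheres of square $-2$. Deleting one of them leaves a chain, and smoothing this chain into the section lowers the square by $4k - 4$. Ballinger \cite[Section 3]{Ballinger} observes that two spheres meeting a third can be joined by a tube that runs around the third and misses it. This lets us break the ring without discarding any of its spheres.

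\begin{prop}\label{ring}
Let $C_1,\dots,C_k$, with $k \ge 3$, be spheres of square $-2$ such that cyclically consecutive spheres meet once transversally and all other pairs are disjoint. Let $S$ be a sphere meeting their union in a single point, which is a transverse intersection with $C_1$ lying on no other $C_i$. Then there is a sphere of self-intersection $S \cdot S - (4k - 2)$ that agrees with $S$ outside an arbitrarily small neighborhood of $\bigcup_i C_i$.
\end{prop}
\begin{proof}
Choose an arc in $C_1$ from $S \cap C_1$ to $C_k \cap C_1$ that avoids $C_2$, and a thin tubular neighborhood of $C_1$ that meets $S$, $C_2$, and $C_k$ in fibers. Remove from $S$ and $C_k$ the fibers over the endpoints of the arc, and insert the normal circle bundle over the arc. This produces a sphere $S'$ that is disjoint from $C_1$. Its class is $[S] \pm [C_k]$, so $S' \cdot S' = S \cdot S - 2$.

The spheres $S', C_{k-1}, \dots, C_1$ now form a linear chain. Orient them so that all $k-1$ intersections are negative, and smooth these intersections. The result is a sphere of self-intersection
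\[ (S \cdot S - 2) - 2(k-1) - 2(k-1) = S \cdot S - (4k-2). \qedhere \]
\end{proof}

In a fibration on $E(n)$ whose singular fibers are all rings, the lengths of the rings add up to $12n$, so we want as few rings as possible. Suitable fibrations are found among Shioda's elliptic modular surfaces \cite{Shioda}, and we describe one directly.

\begin{proof}[Proof of Theorem~\ref{sphere}]
The edges of a prism over a $2n$-gon form a trivalent graph in $S^2$ with $4n$ vertices and $6n$ edges. It has $2n$ faces with four sides and two faces with $2n$ sides. By the Riemann existence theorem, this graph is the preimage of $[0,1]$ under a rational function of degree $12n$ that has a triple zero at each vertex, takes the value $1$ doubly at the midpoint of each edge, and has one pole in each face, of order equal to the number of sides. We can write this function as $P^3/(P^3 - Q^2)$, where $P$ and $Q$ are coprime binary forms of degrees $4n$ and $6n$.

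The Weierstrass equation
$$y^2 = x^3 - 3Px + 2Q$$
has discriminant a constant multiple of $P^3 - Q^2$. Since $P$ does not vanish at the zeros of the discriminant, the associated minimal elliptic surface has $2n$ fibers of type $I_4$, two of type $I_{2n}$, and no other singular fibers. It has base $\C P^1$, a section, and Euler characteristic $12n$, so it is diffeomorphic to $E(n)$ and the section has square $-n$.

The section meets each singular fiber once, transversally and away from the nodes. Applying Proposition~\ref{ring} near each of the $2n+2$ singular fibers in turn gives a sphere of self-intersection
\[ -n - 4 \cdot 12n + 2(2n+2) = 4 - 45n. \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ballinger}
William Ballinger, \emph{Configurations of spheres in $\#^n \C P^2$}, arXiv:2209.12851 (2022).

\bibitem{FinMik}
Sergey Finashin and Grigory Mikhalkin, \emph{A $(-86)$-sphere in the {K3} surface}, Turkish Journal of Mathematics \textbf{21} (1997), 129--131.

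\bibitem{FV}
Stefan Friedl and Stefano Vidussi, \emph{Minimal genus in 4-manifolds with a free circle action}, Advances in Mathematics \textbf{250} (2014), 570--587.

\bibitem{FM}
Robert Friedman and John~W. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem{GS}
Robert~E. Gompf and Andr\'as~I. Stipsicz, \emph{4-manifolds and {K}irby calculus}, Graduate Studies in Mathematics, vol.~20, American Mathematical Society, 1999.

\bibitem{Hamilton}
M.~J.~D. Hamilton, \emph{The minimal genus problem for elliptic surfaces}, Israel Journal of Mathematics \textbf{200} (2014), 127--140.

\bibitem{Kronheimer}
Peter~B. Kronheimer, \emph{Minimal genus in $S^1 \times M^3$}, Inventiones Mathematicae \textbf{135} (1999), 45--61.

\bibitem{KM}
Peter~B. Kronheimer and Tomasz~S. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Mathematical Research Letters \textbf{1} (1994), 797--808.

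\bibitem{Lawson}
Terry Lawson, \emph{The minimal genus problem}, Expositiones Mathematicae \textbf{15} (1997), 385--431.

\bibitem{LiLi}
Bang-He Li and Tian-Jun Li, \emph{Symplectic genus, minimal genus and diffeomorphisms}, Asian Journal of Mathematics \textbf{6} (2002), 123--144.

\bibitem{circlesum}
Bang-He Li and Tian-Jun Li, \emph{Circle-sum and minimal genus surfaces in ruled 4-manifolds}, Proceedings of the American Mathematical Society \textbf{135} (2007), 3745--3753.

\bibitem{Lonne}
Michael L\"onne, \emph{On the diffeomorphism groups of elliptic surfaces}, Mathematische Annalen \textbf{310} (1998), 103--117.

\bibitem{Matumoto}
Takao Matumoto, \emph{Extension problem of diffeomorphisms of a 3-torus over some 4-manifolds}, Hiroshima Mathematical Journal \textbf{14} (1984), 189--201.

\bibitem{MST}
John~W. Morgan, Zolt\'an Szab\'o, and Clifford~H. Taubes, \emph{A product formula for the {S}eiberg--{W}itten invariants and the generalized {T}hom conjecture}, Journal of Differential Geometry \textbf{44} (1996), 706--788.

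\bibitem{Shioda}
Tetsuji Shioda, \emph{On elliptic modular surfaces}, Journal of the Mathematical Society of Japan \textbf{24} (1972), 20--59.

\bibitem{SS}
Andr\'as~I. Stipsicz and Zolt\'an Szab\'o, \emph{On negative spheres in elliptic surfaces}, arXiv:2108.13632 (2021).

\bibitem{Wall}
C.~T.~C. Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Mathematische Annalen \textbf{147} (1962), 328--338.

\end{thebibliography}

\end{document}
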